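# A short proof of ergodicity for diffusions with Hawkes jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dion, Lemler and Löcherbach proved positive Harris recurrence, exponential or polynomial ergodicity, and exponential β-mixing for a diffusion whose jumps are driven by a nonlinear Hawkes process with exponential kernels. We give a short, self-contained proof under weaker regularity assumptions. The key is that every bounded set satisfies a Doeblin condition at every positive time. This follows by comparing the memory process with a random walk and letting two independent diffusion paths cross.

## 1. The theorem

Fix $M\ge1$, real numbers $c_{ij}$ and positive numbers $\alpha_{ij}$, for $1\le i,j\le M$. For $y\in\mathbb R^{M\times M}$ put
$$
(Ay)_{ij}=\alpha_{ij}y_{ij},\qquad \lambda_j(y)=f_j\Big(\sum_k y_{jk}\Big),\qquad \bar\lambda=\sum_j\lambda_j .
$$
Let $\Delta_j$ be the matrix whose $j$-th column is $(c_{ij})_i$ and whose other columns vanish. The process $Z=(X,Y)$ of [DLL] solves
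$$
\begin{aligned}
dY_t&=-AY_t\,dt+\sum_j\Delta_j\,dN^j_t,\\
dX_t&=b(X_t)\,dt+\sigma(X_t)\,dW_t+a(X_{t-})\sum_j dN^j_t .
\end{aligned}\tag{1}
$$
The counting processes $N^j$ have intensities $\lambda_j(Y_{t-})$ and no common jumps. The real Brownian motion $W$ is independent of $N$.

**Assumptions.** Throughout, $C$ and $c$ denote positive constants that may change from line to line. We assume:

* $b$ and $\sigma$ are Lipschitz, $0<\sigma_0\le\sigma^2\le\sigma_1$, and $a$ is Borel and locally bounded.
* Each $f_j$ is continuous and $0<f_j(u)\le C+\gamma_j|u|$, with $\gamma_j\ge0$.
* The matrix $H_{ij}=\gamma_j|c_{ij}|/\alpha_{ij}$ has spectral radius less than $1$.

We also assume that, for some $r>0$, one of the following holds on $\{|x|>r\}$.

* **(Exp)** $xb(x)\le-dx^2$ with $d>0$. Moreover, either $|x+a(x)|\le|x|$ throughout, or $|a(x)|\le C|x|^\eta$ throughout, with $\eta<1$. In this case set $m=2$ and $\theta=0$.
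* **(Pol)** $xb(x)\le-\gamma$ with $\gamma>\sigma_1/2$, and $|x+a(x)|\le|x|$. In this case fix $m\in(2,\,1+2\gamma/\sigma_1)$ and set $\theta=2/m$.

After $n$ jumps the total jump rate is $O(1+n)$, so $N$ does not explode. One constructs $(N,Y)$ first, and then $X$ between successive jumps.

**State space.** Let
$$
F=\operatorname{span}\{e^{-sA}\Delta_j:\ s\in\mathbb R,\ 1\le j\le M\},\qquad S=\mathbb R\times F .
$$
Then $e^{-sA}F=AF=F$, so $Z$ is a Markov process on $S$. Denote its semigroup by $P_t$. In [DLL], $Y_0$ is a sum of terms $e^{-sA}\Delta_j$ over past jumps, so it always lies in $F$. If all $c_{ij}\neq0$ and the $\alpha_{ij}$ in each column are distinct, then $F=\mathbb R^{M\times M}$, because distinct exponentials are linearly independent.

**Weight function.** For $\kappa\in(0,\infty)^M$ put
$$
\|y\|=\sum_{i,j}\frac{\kappa_i}{\alpha_{ij}}|y_{ij}|,\qquad V(x,y)=|x|^m+e^{\|y\|}.
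$$
Fix any $\kappa$ such that
$$
\gamma_j\big(e^{\|\Delta_j\|}-1\big)<\kappa_j\qquad\text{for all }j. \tag{2}
$$
Since $\gamma_j\|\Delta_j\|=(\kappa H)_j$, condition (2) holds for all small multiples of any positive row vector $v$ with $vH<v$ coordinatewise. One such vector is $v=(1,\dots,1)\sum_{n\ge0}H^n$. A positive left Perron eigenvector, when there is one, is another.

Write $\|\mu\|_V=\sup_{|g|\le V}|\mu(g)|$ and $\|\mu\|_{TV}=\sup_{|g|\le1}|\mu(g)|$.

**Theorem 1.** *The process $Z$ is positive Harris recurrent and has a unique invariant probability $\pi$. The following hold for all $z\in S$ and $t\ge0$.*

1. *Under (Exp), $\pi(V)<\infty$ and $\|P_t(z,\cdot)-\pi\|_V\le CV(z)e^{-ct}$.*
2. *Under (Pol), $\|P_t(z,\cdot)-\pi\|_{TV}\le CV(z)(1+t)^{1-m/2}$.*
3. *Under (Exp), for every initial law $\mu$,*
$$
\beta(t):=\sup_{s\ge0}\int\|P_t(z',\cdot)-\mu P_{s+t}\|_{TV}\,\mu P_s(dz')\le C\mu(V)e^{-ct}.
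$$
4. *Let $g\ge0$ be Borel. If $\pi(g)<\infty$, assume that $s\mapsto g(Z_s)$ is $\mathbb P_z$-a.s. integrable on bounded intervals. Then $T^{-1}\int_0^Tg(Z_s)\,ds\to\pi(g)$, $\mathbb P_z$-a.s.*

The proviso in part 4 is clearly necessary, and it is automatic for locally bounded $g$.

## 2. Previous work and what is new

Theorem 1 is due to Dion, Lemler and Löcherbach [DLL, Theorems 3.6, 3.8 and 3.10 in the arXiv numbering]. They also assume that $b,\sigma$ are $C^2$ with polynomially bounded second derivatives, that $a$ is continuous, and that $f_j$ is $\gamma_j$-Lipschitz. Section 6 explains a few slips in their printed statements that are corrected above.

For the memory process alone, ergodicity was proved by Clinet and Yoshida [CY] in the linear case, and by Duarte, Löcherbach and Ost [DLO] for Erlang kernels. Later work treats marked processes [C] and diffusion-driven baselines [SBDS], also through Meyn–Tweedie theory. The proof in [DLL] is the only proof of Theorem 1 that I know.

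That proof obtains a *local* Doeblin condition from Vandermonde determinants, a parametrized inversion lemma, Gaussian transition density bounds, and the Stroock–Varadhan support theorem. It then proves accessibility, and uses regeneration, the Feller property and petite sets to apply general ergodic theorems.

The new step here is a direct proof of a *global* condition.

**Proposition 2.** *For every $T>0$ and every bounded set $\mathcal C\subset S$, there is a nonzero measure $\nu$ such that $P_T(z,\cdot)\ge\nu$ for all $z\in\mathcal C$.*

Two observations give this.

* If the jump times are independent and uniform, $Y_T$ is a translate of a random walk. With enough jumps, its law covers a ball so large that the starting point no longer matters.
* Continuous real paths that exchange their order must meet. This gives a minorization for $X$ without any transition density.

None of the tools listed above is then needed. The proof uses basic Itô calculus, the ordinary inverse function theorem and Birkhoff's theorem. Vanishing $c_{ij}$ and repeated $\alpha_{ij}$ require no separate treatment.

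Several ingredients are known. Jump times are used to create a density in [CY, DLO, DLL], and for Ornstein–Uhlenbeck processes in [S]. Spreading by convolution is classical in renewal theory, and switching paths at a meeting time is the argument of [KM]. The function $e^{\|y\|}$ comes from [CY], and $V$ from [DLL]. Section 5 is the classical coupling proof of Harris's theorem, with the distance of [HM] and a time-dependent concave transform as in [DFG]. It is included so that no Markov chain stability theory has to be quoted.

## 3. Proof of Proposition 2

Put $t=T/2$. Let $Q_s$ be the semigroup of the diffusion $d\xi=b(\xi)\,ds+\sigma(\xi)\,dW$. The standard moment bound for Lipschitz equations and the assumptions on $a$ give
$$
\sup_{s\le t}\mathbb E_x(1+|\xi_s|)\le C(1+|x|),\qquad 1+|x+a(x)|\le C(1+|x|). \tag{3}
$$

**Lemma 3 (crossing).** *For every $R>0$ there is a nonzero measure $\nu_R$ such that $Q_t(x,\cdot)\ge\nu_R$ whenever $|x|\le R$.*

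*Proof.* By (3), choose $L$ such that $Q_t(x,(-\infty,L])\ge\frac12$ for $|x|\le R$. Run independent diffusions $\xi$ from $x$ and $\xi'$ from $-R$, and let $\tau$ be their first meeting time. On the event $\{\xi_t\le L<\xi'_t\}$, continuity forces $\tau\le t$. By the strong Markov property at $\tau$, for every Borel set $B$,
$$
\begin{aligned}
Q_t(x,B)&\ge\mathbb P(\xi_t\in B,\ \tau\le t)=\mathbb P(\xi'_t\in B,\ \tau\le t)\\
&\ge\mathbb P(\xi'_t\in B,\ \xi_t\le L<\xi'_t)\ge\tfrac12\,Q_t\big(-R,\,B\cap(L,\infty)\big)=:\nu_R(B).
\end{aligned}
$$

To see that $\nu_R\ne0$, write $b(x)=b(0)+k(x)x$ with $k$ bounded, and set $\Lambda_s=\exp(-\int_0^sk(\xi'_u)\,du)$. On $[0,t]$, $\Lambda$ lies between two positive constants. If $W'$ drives $\xi'$, then
$$
\Lambda_t\xi'_t=-R+b(0)\int_0^t\Lambda_s\,ds+I_t,\qquad I_t=\int_0^t\Lambda_s\sigma(\xi'_s)\,dW'_s .
$$
The bracket $\langle I\rangle_t$ is bounded, and is at least some constant $v>0$. If $\xi'_t\le L$ a.s., then $I_t\le C$ a.s. This gives, for all $u>0$,
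$$
1=\mathbb E\,e^{uI_t-u^2\langle I\rangle_t/2}\le e^{uC-u^2v/2},
$$
which is false for large $u$. ∎

Next let $(\tau_k,J_k)_{k\ge1}$ be independent and uniform on $(0,t)\times\{1,\dots,M\}$. Define a random walk in $F$ by
$$
\Sigma_n=\sum_{k=1}^n\psi_{J_k}(\tau_k),\qquad \psi_j(s)=e^{-(T-s)A}\Delta_j .
$$
Let $\mathbb B(u,R)$ denote the open $\|\cdot\|$-ball in $F$, and $\mathrm{Leb}$ Lebesgue measure on $F$ (the unit mass if $F=\{0\}$).

**Lemma 4 (spreading).** *For every $R>0$ there are $n\ge1$, $u\in F$ and $c>0$ such that $\mathbb P(\Sigma_n\in\cdot)\ge c\,\mathrm{Leb}|_{\mathbb B(u,R)}$.*

*Proof.* We may assume $D=\dim F\ge1$. The vectors $\psi_j'(s)=A\psi_j(s)$, with $0<s<t$ and $1\le j\le M$, span $F$. Indeed, a linear form vanishing on them vanishes on $A\psi_j(s)$ for all real $s$ by analyticity, and hence on $AF=F$.

Choose a basis $\psi'_{j_1}(s_1),\dots,\psi'_{j_D}(s_D)$ among these vectors. The map $(t_1,\dots,t_D)\mapsto\sum_k\psi_{j_k}(t_k)$ is a diffeomorphism near $(s_1,\dots,s_D)$. By change of variables, the law of $\Sigma_D$ dominates a positive multiple of Lebesgue measure on some ball $B=\mathbb B(u_0,r_0)$.

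The law of $\Sigma_{kD}$ therefore dominates a positive multiple of the measure with density $\mathbf 1_B^{*k}$. For $k\ge2$ this convolution power is continuous and positive on $\mathbb B(ku_0,kr_0)$. Once $kr_0>R$, it is bounded away from zero on $\mathbb B(ku_0,R)$. ∎

*Proof of Proposition 2.* Choose $R$ with $|x|\le R$ and $\|y\|\le R$ for all $z=(x,y)\in\mathcal C$. Take $n$ and $u$ from Lemma 4 for the radius $2R$. All constants below are uniform in $z\in\mathcal C$.

*Step 1: replace $N$ by independent points.* The probability that $N$ has exactly $n$ jumps in $[0,T]$, at times $t_1<\dots<t_n$ and with labels $j_1,\dots,j_n$, has density
$$
\prod_{k=1}^n\lambda_{j_k}(Y_{t_k-})\,\exp\Big(-\int_0^T\bar\lambda(Y_s)\,ds\Big).
$$
Here $Y$ is the path determined by $y$ and these jumps. It satisfies $\|Y_s\|\le R+n\max_j\|\Delta_j\|$. Since the $\lambda_j$ are continuous and positive, the density is bounded below by a positive constant.

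Let $\tilde N$ consist of the points $(\tau_k,J_k)_{k\le n}$, taken independent of $W$. Ordered by time, these points have constant density on $\{0<t_1<\dots<t_n<t\}\times\{1,\dots,M\}^n$. So the law of $N|_{[0,T]}$ dominates a positive multiple of the law of $\tilde N$. Let $\tilde Z=(\tilde X,\tilde Y)$ solve (1) from $z$ with $\tilde N$ in place of $N$. As $N$ is also independent of $W$,
$$
P_T(z,\cdot)\ge c\,\mathbb P(\tilde Z_T\in\cdot).
$$

*Step 2: the memory.* We have $\tilde Y_T=e^{-TA}y+\Sigma_n$ and $\|e^{-TA}y\|\le R$. The ball $\mathbb B(u+e^{-TA}y,2R)$ contains $\mathbb B(u,R)$, so
$$
\mathbb P(\tilde Y_T\in\cdot)\ge c\,\mathrm{Leb}|_{\mathbb B(u,R)} .
$$

*Step 3: the diffusion.* Given $\tilde N$, the variable $\tilde X_t$ results from $n+1$ stretches of diffusion and $n$ jumps. Applying (3) to each gives $\mathbb E(|\tilde X_t|\mid\tilde N)\le R'/2$ for a constant $R'$. Thus $\mathbb P(|\tilde X_t|\le R'\mid\tilde N)\ge\frac12$. There are no jumps in $[t,T]$, so Lemma 3 yields
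$$
\mathbb P(\tilde X_T\in\cdot\mid\tilde N)\ge\tfrac12\nu_{R'} .
$$

Since $\tilde Y_T$ is a function of $\tilde N$, the three steps give $P_T(z,\cdot)\ge c\,\nu_{R'}\otimes\mathrm{Leb}|_{\mathbb B(u,R)}$. ∎

## 4. The drift inequality

Put $U=V^{1-\theta}$, so that $1\le U\le V$.

**Lemma 5.** *There are $\delta,K>0$ such that $P_t(V+\delta tU)\le V+K$ for $0\le t\le1$.*

*Proof.* The generator is
$$
\mathcal Ag=b\,\partial_xg+\tfrac12\sigma^2\partial_x^2g+\frac{d}{ds}\Big|_{s=0}g(x,e^{-sA}y)+\sum_j\lambda_j(y)\big[g(x+a(x),y+\Delta_j)-g(x,y)\big].
$$
The entries of $Y$ keep their signs between jumps. Itô's formula therefore applies to $V$ and $U$ despite the absolute values in $\|y\|$.

Let $G=e^{\|y\|}$ and $\ell_j=\sum_k|y_{jk}|$. By the triangle inequality and (2),
$$
\frac{\mathcal AG}{G}\le-\sum_j\kappa_j\ell_j+\sum_j(C+\gamma_j\ell_j)\big(e^{\|\Delta_j\|}-1\big)\le C-c\|y\| .
$$
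Hence $\mathcal AG\le C-2G$. Next,
$$
\mathcal A|x|^m=m|x|^{m-2}\Big(xb(x)+\frac{m-1}{2}\sigma^2(x)\Big)+\bar\lambda(y)\big(|x+a(x)|^m-|x|^m\big).
$$
Under either (Exp) or (Pol), the first term is at most $C-2c_0|x|^{m(1-\theta)}$ for some $c_0>0$.

If $|x+a(x)|\le|x|$ for $|x|>r$, the second term is at most $C\bar\lambda$. In the remaining case $m=2$ and $\theta=0$, and we may take $\eta\ge0$. Young's inequality then bounds the second term by
$$
C\bar\lambda\,(1+|x|^{1+\eta})\le c_0x^2+C\bar\lambda+C\bar\lambda^{2/(1-\eta)} .
$$
The terms in $\bar\lambda$ grow polynomially in $\|y\|$, so in all cases they are at most $C+G$. Adding the estimates and using $U\le|x|^{m(1-\theta)}+G$, we get
$$
\mathcal AV\le K_0-c_0|x|^{m(1-\theta)}-G\le K_0-\delta U
$$
for some $K_0>0$, with $\delta=\min(c_0,1)$.

Concavity of $v\mapsto v^{1-\theta}$ gives $\mathcal AU\le(1-\theta)V^{-\theta}\mathcal AV\le K_0$. Thus, for $t\le1$,
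$$
(\partial_t+\mathcal A)(V+\delta tU)\le K_0(1+\delta)=:K .
$$
Itô's formula, localization and Fatou's lemma finish the proof. ∎

## 5. Proof of Theorem 1

### A coupling

Put $\hat V=V+\delta U$. Lemma 5 at $t=1$ reads
$$
P_1\hat V\le\hat V-\delta U+K .
$$
The set $\mathcal C=\{\delta U\le4K\}$ is bounded. By Proposition 2, there are $\varepsilon\in(0,1)$ and a probability $\nu$ with $P_1(z,\cdot)\ge\varepsilon\nu$ on $\mathcal C$.

Couple two $P_1$-chains $(Z_n,Z'_n)$, started at $(z,z')$, as follows.

* If they are equal, they move together.
* If they are distinct and both in $\mathcal C$, then with probability $\varepsilon$ they move to a common point drawn from $\nu$. Otherwise they move independently with kernel $(P_1-\varepsilon\nu)/(1-\varepsilon)$.
* In all other cases they move independently with kernel $P_1$.

Let $\tau$ be their meeting time, and put
$$
w_n=\mathbf 1_{\{Z_n\ne Z'_n\}}\big(\hat V(Z_n)+\hat V(Z'_n)+2K/\varepsilon\big).
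$$
Note that $w_0\le C(V(z)+V(z'))$. For $z\ne z'$,
$$
\begin{aligned}
\mathbb Ew_1&\le w_0-\delta\big(U(z)+U(z')\big)+2K\,\mathbf 1_{\{(z,z')\notin\mathcal C\times\mathcal C\}}\\
&\le w_0-\tfrac\delta2\big(U(z)+U(z')\big).
\end{aligned}
$$
Since $w_0^{1-\theta}\le C(U(z)+U(z'))$, there is $\delta_1\in(0,1)$ such that, in the filtration of the coupled chain,
$$
\mathbb E(w_{n+1}\mid\mathcal F_n)\le w_n-\delta_1w_n^{1-\theta}. \tag{4}
$$

Under (Exp), $\theta=0$. If $|g|\le V$, then $|g(Z_n)-g(Z'_n)|\le w_n$. Hence
$$
\|P_n(z,\cdot)-P_n(z',\cdot)\|_V\le\mathbb Ew_n\le(1-\delta_1)^nw_0 .
$$

Under (Pol), the function $w\mapsto(w^\theta+s)^{1/\theta}$ is increasing and concave on $[0,\infty)$ for each $s\ge0$. The tangent inequality for $w^\theta$ gives $(w-\delta_1w^{1-\theta})^\theta\le w^\theta-\theta\delta_1$ for $w\ge1$. As $w_n\ge1$ on $\{\tau>n\}$, Jensen's inequality and (4) show that
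$$
\big(w_n^\theta+\theta\delta_1(n\wedge\tau)\big)^{1/\theta}
$$
is a supermartingale. Therefore
$$
\|P_n(z,\cdot)-P_n(z',\cdot)\|_{TV}\le2\,\mathbb P(\tau>n)\le2(\theta\delta_1n)^{-m/2}w_0 .
$$

In both cases we have proved, for $n\ge1$,
$$
\|P_n(z,\cdot)-P_n(z',\cdot)\|_*\le Cr_n\big(V(z)+V(z')\big). \tag{5}
$$
Here $\|\cdot\|_*=\|\cdot\|_V$ and $r_n=(1-\delta_1)^n$ under (Exp), while $\|\cdot\|_*=\|\cdot\|_{TV}$ and $r_n=n^{-m/2}$ under (Pol). Both sequences are summable.

### Parts 1 and 2

Let $0\le s\le1$. Integrate (5) against $P_s(z,dz')$ and use $P_sV\le V+K$. This gives
$$
\|P_n(z,\cdot)-P_{n+s}(z,\cdot)\|_*\le Cr_nV(z).
$$
So $P_t(z,\cdot)$ is Cauchy in the complete norm $\|\cdot\|_*$ as $t\to\infty$. Its limit is a probability $\pi$ with $\|\pi\|_*<\infty$, independent of $z$ by (5), and
$$
\|P_t(z,\cdot)-\pi\|_*\le CV(z)\sum_{n\ge\lfloor t\rfloor}r_n\qquad(t\ge1).
$$
These are the stated rates. For $t\le1$ the bounds follow from $P_tV\le V+K$.

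The limit is invariant, since $\pi P_s=\lim_tP_{t+s}(z,\cdot)=\pi$. Any invariant probability $\pi'$ satisfies $\pi'(B)=\int P_t(z,B)\,\pi'(dz)\to\pi(B)$, so $\pi$ is unique.

### Part 3

Part 1 gives $\sup_sP_sV\le CV$. Inserting $\pi$ in the definition of $\beta$ and using part 1 again,
$$
\beta(t)\le2\sup_s\int\|P_t(z',\cdot)-\pi\|_{TV}\,\mu P_s(dz')\le C\mu(V)e^{-ct}.
$$

### Part 4 and Harris recurrence

By the convergence in total variation, the stationary process is mixing, hence ergodic. Let $\Gamma$ be the set of paths along which the time averages of $g$ tend to $\pi(g)$, and let $h(z)=\mathbb P_z(\Gamma)$. Birkhoff's theorem gives $\pi(h)=1$; if $\pi(g)=\infty$, apply it to $g\wedge k$ and let $k\to\infty$.

Under the hypothesis of part 4, adding the initial segment $[0,t]$ does not change the limit $\pi(g)$. Hence
$$
h(z)\ge\mathbb P_z(Z_{t+\cdot}\in\Gamma)=P_th(z)\longrightarrow\pi(h)=1 .
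$$
This proves part 4. Taking $g=\mathbf 1_B$ shows that, from every starting point, $Z$ almost surely spends infinite time in each set $B$ with $\pi(B)>0$. Thus $Z$ is positive Harris recurrent. ∎

## 6. Comparison with the printed statements

Apart from the weaker regularity assumptions, Theorem 1 differs from the text of [DLL] in the following points.

1. **State space.** The proof in [DLL] reduces to nonzero $c_{ij}$ and distinct $\alpha_{ij}$ in each column. Then $S$ is the whole space. Otherwise the restriction to $F$ is necessary. If $y\notin F$, then $Y_t\in e^{-tA}y+F$ never enters $F$, so there is no convergence to $\pi$ in total variation.

2. **The constant $d$.** The printed condition is $d\ge0$. One needs $d>0$, as the example $a=b=0$, $\sigma=1$ shows.

3. **The vector $\kappa$.** In [DLL] it is a nonnegative Perron eigenvector of unspecified size. In general it must be positive, since $V$ has to control every unbounded coordinate. It must also be small. For example, take $M=1$, $c_{11}=\alpha_{11}=1$, $f(u)=1+|u|/2$ and $y=0$. After $k$ jumps in $[0,1]$ the rate is at least $(1+k)/(2e)$. By comparison with a Yule process, $N_1$ dominates a geometric variable. Since $Y_1\ge N_1/e$, we get $P_1V(x,0)=\infty$ for large $\kappa$.

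4. **The polynomial case.** The exponent is printed as $m/2-1$ instead of $1-m/2$. The range of $m$ is printed with $\sigma_1^2$, where the drift computation requires the upper bound $\sigma_1$ of $\sigma^2$. Their weight is $1+V$, which is equivalent to $V$.

5. **Time averages.** The proviso in part 4 is omitted in [DLL], but it is not automatic. In the example of item 3, start from $y=-1$ and take $g=(1+y)^{-1}\mathbf 1_{(-1,0)}(y)$. Then $\pi(g)=0$, while $\int_0^Tg(Z_s)\,ds=\infty$ for all $T>0$.

6. **Mixing.** The prefactor in part 3 depends on the initial law, as it does in the proof in [DLL].

## References

[C] S. Clinet, *Quasi-likelihood analysis for marked point processes and application to marked Hawkes processes*, arXiv:2001.11624.

[CY] S. Clinet and N. Yoshida, *Statistical inference for ergodic point processes and application to limit order book*, Stochastic Process. Appl. 127 (2017), 1800–1839.

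[DFG] R. Douc, G. Fort and A. Guillin, *Subgeometric rates of convergence of f-ergodic strong Markov processes*, Stochastic Process. Appl. 119 (2009), 897–923.

[DLL] C. Dion, S. Lemler and E. Löcherbach, *Exponential ergodicity for diffusions with jumps driven by a Hawkes process*, Theory Probab. Math. Statist. 102 (2020), 97–115; arXiv:1904.06051.

[DLO] A. Duarte, E. Löcherbach and G. Ost, *Stability, convergence to equilibrium and simulation of non-linear Hawkes processes with memory kernels given by the sum of Erlang kernels*, ESAIM Probab. Stat. 23 (2019), 770–796.

[HM] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.

[KM] S. Karlin and J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959), 1141–1164.

[S] T. Simon, *On the absolute continuity of multidimensional Ornstein–Uhlenbeck processes*, arXiv:0908.3736.

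[SBDS] M. Sadeler Perrin, A. Bonnet, C. Dion-Blanc and A. Samson, *Hawkes process with a diffusion-driven baseline: long-run behavior, inference, statistical tests*, arXiv:2512.01447.
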